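# Counting sparse $k$-colourable graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, within a factor $1+o(1)$, the number of $k$-colourable graphs with $n$ labelled vertices and $m=O(n)$ edges, in the range where such graphs are exponentially rare. The formula holds for every $k\ge3$ once the average degree exceeds $(2k-1)\ln k$ by an absolute constant. For large $k$ it holds down to $(2k-1)\ln k-1+\varepsilon$, and the constant $-1$ is best possible. In particular, we identify the large deviation rate for the $k$-colourability of a sparse random graph in this range. The proof counts graphs with a marked frozen core, and shows that almost every $k$-colourable graph has essentially one minimal core.

## 0. Introduction

Among the families that Wright counted by vertices and edges are connected graphs, strongly connected digraphs, and properly coloured graphs [20]. For a linear number of edges, connected graphs were enumerated by Bender, Canfield and McKay [4], and again by Pittel and Wormald [15]. Strongly connected digraphs were enumerated by Pittel [14] and by Pérez-Giménez and Wormald [13]. The proof in [14] embeds these digraphs in a class that is easier to count, and shows that the only likely obstructions are sink-sets and source-sets formed by cycles.

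The third count concerns graphs *together with* a colouring. It does not give $\operatorname{col}_k(n,m)$, the number of $k$-*colourable* graphs on $[n]$ with $m$ edges. The two problems are close when the colouring is typically unique up to renaming the colours, a situation studied by Prömel and Steger [17]. For $k=2$ they are linked by an identity of generating functions; see Pittel and Yeum [16]. For $k\ge3$ and $m=O(n)$, however, a typical colourable graph has exponentially many colourings, and deciding colourability is NP-complete.

Put $d=2m/n$ and $N=\binom n2$. Improving on Achlioptas and Naor [2], Coja-Oghlan and Vilenchik [8] proved that $\operatorname{col}_k(n,m)\sim\binom Nm$ for $d<(2k-1)\ln k-2\ln2-o_k(1)$. Coja-Oghlan [6] proved that $\operatorname{col}_k(n,m)=o\bigl(\binom Nm\bigr)$ for $d>(2k-1)\ln k-1+o_k(1)$, the threshold predicted in [11].

Above the threshold, to our knowledge, even the exponential order of $\operatorname{col}_k(n,m)/\binom Nm$ has not been determined for any $k\ge3$. Bayati, Gamarnik and Tetali [3] proved that an exponential rate exists, by a superadditivity argument that does not identify it. Rivoire [18] studied such rates by the non-rigorous cavity method. Coja-Oghlan, Krivelevich and Vilenchik [7] showed that, for large $d$, the colourings of a typical colourable graph form one cluster.

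Our goal is a sharp asymptotic formula. For $y>0$ put
$$
W=1-(1-e^{-y})^k,\qquad x=\frac{e^{-y}(1-e^{-y})^{k-1}}{W}.
$$
Let $y$ be the largest root of $y(1-kx^2)/x=d$, and set
$$
\beta=\frac{y}{e^y-1},\qquad J=(k-1)\beta-y(1-kx),\qquad \Delta=1-J\,\frac{1+kx^2}{1-kx^2}.
$$

**Theorem A.** *For every $\varepsilon\in(0,1]$ there is $d_0=d_0(\varepsilon)$ with the following property. Fix $k\ge3$, and let $n\to\infty$ with $d$ bounded and*
$$
d\ge\max\{d_0,\ (2k-1)\ln k-1+\varepsilon\}.
$$
*Then*
$$
\operatorname{col}_k(n,m)=(1+o(1))\,C\binom Nm\,W^n e^{kxyn}(1-kx^2)^m, \tag{1}
$$
*where*
$$
\begin{aligned}
C={}&\frac1{k!}\exp\Bigl(\frac{ky(1-x)}2-\frac{kxyd}4\Bigr)\Bigl(\frac{1-(k-1)\beta}{\Delta}\Bigr)^{1/2}\\
&\times\Bigl(\frac{1+\beta}{1+\beta+y}\Bigr)^{(k-1)/2}\Bigl(e^{2\beta}\,\frac{1-\beta}{1+\beta}\Bigr)^{k(k-1)/8}.
\end{aligned}
$$

Thus $G(n,m)$ is $k$-colourable with probability asymptotic to $Ce^{n\psi}$, where
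$$
\psi=\ln W+kxy+\frac d2\ln(1-kx^2).
$$
We will see that, for $d=(2k-1)\ln k+t$ with $t$ bounded,
$$
k\psi=-\frac{t+1}2+o_k(1). \tag{2}
$$
So (1) is false for fixed $t<-1$ and large $k$, and the range of Theorem A is asymptotically optimal. Together with [8], the theorem gives the asymptotic value of $\operatorname{col}_k(n,m)$ for all bounded $d$ outside an interval of length $2\ln2-1+o_k(1)$.

The proof also determines the frozen part of a typical colourable graph. This sharpens the structural result of [7].

**Theorem B.** *Under the same conditions, let $G$ be uniform among the $k$-colourable graphs on $[n]$ with $m$ edges. With probability $1-o(1)$ there are disjoint sets $V_1,\dots,V_k$, each of size $(x+o(1))n$, such that every $k$-colouring of $G$, after renaming the colours, gives colour $a$ to all of $V_a$ for every $a$. With the names so fixed, all but $o(n)$ of the other vertices can take at least two colours.*

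**Note.** The constant $d_0$ is very large, and we have not tried to reduce it. For small $k$, such as $k=3$, the theorems therefore cover only large constant degrees.

The plan of the proof is modelled on [14], with "loose sets" in the role of source-sets. Our cores are a variant of Molloy's Kempe cores [12]. Counting frozen patterns instead of colourings is a physics idea, used for an upper bound in [6]. Section 5 uses the greedy colourings of Achlioptas and Molloy [1] and the overlap function of [2]. As in [8], overlaps are sorted by their number of large entries.

Section 1 defines cores and estimates the probability that a bipartite graph is connected. Section 2 counts the graphs with a marked core (Theorem 2.2). Section 3 finds the fraction of marked cores that are minimal and extend to a colouring (Theorem 3.2). Sections 4 and 5 show that almost every colourable graph has such a core (Theorem 4.1), and only one up to relabelling (Theorem 5.2).

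## 1. Estimating connection probabilities and defining the cores

Throughout, $o(1)$ and $\sim$ refer to $n\to\infty$, uniformly for $d$ in a compact interval, and "whp" means with probability $1-o(1)$. We write $A\lesssim B$ if $A/B$ is bounded by a constant that may depend on $k$ and that interval. Constants in $O(\cdot)$ are absolute, and $o_k(1)$ refers to $k\to\infty$.

Put
$$
u=ke^{-y},\qquad c=y/x,\qquad \bar y=c/k,\qquad q=1-p=e^{-c/n}.
$$
Regard $x$, $c$ and $d=c(1-kx^2)$ as functions of $y$. Since $(\ln W)'=-kx$,
$$
yx'/x=J,\qquad yc'/c=1-J,\qquad yd'/d=\Delta. \tag{1.1}
$$
Also, $kx$ is the probability that $\mathrm{Bin}(k,e^{-y})$ equals $1$, given that it is positive. So, when $yu$ is small,
$$
1-kx=\tfrac12(k-1)e^{-y}(1+O(u)),\qquad J=O(yu),\qquad d=(k-1)y(1+O(u)).
$$

The hypothesis of Theorem A gives $d/(k-1)\ge\max\{2\ln k,\ d_0/(k-1)\}$. The right side tends to infinity with $d_0$, uniformly in $k$. Hence the equation for $y$ has exactly one root above $0.9d/(k-1)$, namely $y=d/(k-1)+O(yu)$.

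By the choice of $d_0$, **we assume that $y$ exceeds any absolute constant we need**. Then
$$
k^2e^{-y}\le1.1,\qquad u\le\min\{2/k,\ 2e^{-y/2}\},\qquad y\le\bar y\le y+1,\qquad c\le 2ye^{y/2}. \tag{1.2}
$$
Let $\psi_0=\ln k+\frac d2\ln(1-1/k)$. Expanding $\psi$ in powers of $1-kx$ gives
$$
\psi=\psi_0-\tfrac12(k-1)e^{-y}+O(yu^2)\ \ge\ \psi_0-1/k. \tag{1.3}
$$
For $d=(2k-1)\ln k+t$ with $t$ bounded, we have $k\psi_0=-t/2+o_k(1)$ and $y=2\ln k+o_k(1)$. This proves (2).

Part (b) of the next theorem is a bipartite analogue of a formula of Stepanov [19]; see also [5]. We include a proof by source-sets.

**Theorem 1.1.** *Let $B_p$ be obtained from a graph $B$ by keeping each edge independently with probability $p$.*

*(a) For any vertex $o$,*
$$
\mathrm P(B_p\text{ is connected})\le\prod_{v\ne o}\bigl(1-q^{\deg_B v}\bigr).
$$

*(b) If $B$ is complete bipartite, with sides of sizes $n_1,n_2=(x+o(1))n$, then*
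$$
\mathrm P(B_p\text{ is connected})\sim(1-\beta^2)(1-q^{n_2})^{n_1}(1-q^{n_1})^{n_2}.
$$

**Proof of Theorem 1.1.** Keep each of the two orientations of each edge independently with probability $p$. A search from $o$ examines each edge in at most one direction. So the set reached from $o$ has the law of the component of $o$ in $B_p$ (cf. Karp [10]).

For all vertices to be reached, each $v\ne o$ needs an in-neighbour, and these events are independent. Therefore the connection probability equals the product in (a) times $\mathrm P^*(o\text{ reaches all vertices})$. Here $\mathrm P^*$ conditions every in-neighbourhood to be nonempty; that of $o$ is irrelevant. This proves (a).

For (b), we show that the last probability is $(1-\beta^2)(1-e^{-y})+o(1)$. A *source-set* is a nonempty set that no arc enters. Call it *small* if it contains less than $1\%$ of each side.

Except with probability at most $2\cdot2^{n_1+n_2}q^{10^{-4}n_1n_2}=o(1)$, any $1\%$ of one side sends an arc to any $1\%$ of the other. In that case every source-set is small or contains more than $99\%$ of each side.

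By (1.2), the expected number of small source-sets of size $s$ is at most
$$
\binom ns\bigl(2ps\,e^{-0.98y}\bigr)^s\le\bigl(2ec\,e^{-0.98y}\bigr)^s\le2^{-s}.
$$
By symmetry, whp none of them contains $o$. Let $E$ be the event that $o$ reaches at least $1\%$ of some side. The unreached vertices, if any, form a source-set. So, whp, $o$ reaches everything exactly when $E$ holds and there is no small source-set.

A minimal source-set is strongly connected. Sets of bounded size whp span no more arcs than vertices. So only cycles whose vertices all have in-degree $1$ matter. By the method of moments, the numbers of these cycles of lengths $2j$, $j\ge1$, are asymptotically independent Poisson variables with means $\beta^{2j}/j$. Hence there is no small source-set with probability $1-\beta^2+o(1)$.

In the search from $o$, each examined arc is present with conditional probability at least $p$. During the first $o(n)$ steps this probability is asymptotic to $p/(1-e^{-y})$. By the usual branching comparison, $\mathrm P^*(E)$ tends to the survival probability of a Poisson branching process with mean $y/(1-e^{-y})$. That probability is $1-e^{-y}$.

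Conditioning on finitely many given source cycles avoiding $o$ only removes their vertices from the search. So the moment calculation also gives asymptotic independence of the cycle counts from $E$. ∎

A *frame* is a tuple $K=(V_1,\dots,V_k)$ of disjoint subsets of $[n]$. Write $V_0$ for the set of remaining vertices, and $n_a=|V_a|$. The frame is *admissible* if $|kn_a/n-1|\le0.03$ for all $a\in[k]$. Given a graph $G$, the *list* of $v\in V_0$ is
$$
L(v)=\{a\in[k]: v\text{ has no neighbour in }V_a\}.
$$
We call $K$ a *core* of $G$ if

- **(C1)** each $V_a$, $a\in[k]$, is independent;
- **(C2)** $G[V_a\cup V_b]$ is connected for all distinct $a,b\in[k]$;
- **(C3)** $|L(v)|\ge2$ for all $v\in V_0$.

Inclusions and differences of frames are taken class by class. A colouring is a frame with $V_0=\emptyset$ that satisfies (C1). A core is *extendable* if some colouring contains it.

A set $S\subseteq V_1\cup\dots\cup V_k$ is *loose* if every $v\in S\cap V_a$ has a *witness* $b\ne a$ such that all neighbours of $v$ in $V_b$ lie in $S$. Unions of loose sets are loose. The *width* of $S$ is
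$$
w(S)=\frac kn\max_a|S\cap V_a|.
$$
A core is *tight* if it has no nonempty loose set of width at most $0.2$.

**Lemma 1.2.** *If $K,K'$ are cores of $G$, then $K\setminus K'$ is loose in $K$. Hence, if $K$ is tight and $w(K\setminus K')\le0.2$, then $K\subseteq K'$.*

**Proof of Lemma 1.2.** Let $v\in V_a\setminus V_a'$. By (C1) or (C3) for $K'$, there is $b\neq a$ such that $v$ has no neighbour in $V_b'$. So its neighbours in $V_b$ lie in $V_b\setminus V_b'$. ∎

Call a frame *expanding* if, for all distinct $a,b\in[k]$, any $0.001n/k$ vertices of $V_a$ and any $0.001n/k$ vertices of $V_b$ are joined by an edge. Suppose the frame is admissible and edges between classes appear independently with probability $p$. A union bound gives
$$
\mathrm P(\text{not expanding})\le k^2\exp\bigl((1.5-10^{-6}\bar y)n/k\bigr). \tag{1.4}
$$

**Lemma 1.3.** *Let $K$ be an admissible expanding frame satisfying (C1) and (C3). Let $S$ be loose, with $w(S)\le0.3$. Then either $K\setminus S$ is a core, or there is a loose $S'\supsetneq S$ with $w(S')\le w(S)+0.001$.*

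**Proof of Lemma 1.3.** The frame $K\setminus S$ satisfies (C1). It satisfies (C3), since the list of $v\in S$ contains its former colour and its witness.

If (C2) fails for $a,b$, split $(V_a\cup V_b)\setminus S$ into two nonempty parts $A_1\cup B_1$ and $A_2\cup B_2$ with no edge between them. Here $A_i\subseteq V_a$, $B_i\subseteq V_b$, and $|A_1|\ge|A_2|$. Expansion gives $|B_2|<0.001n/k$. Then $B_1$ is large, so also $|A_2|<0.001n/k$. Take $S'=S\cup A_2\cup B_2$. ∎

## 2. Counting the graphs with a marked core

Let $T(c)$ be the expected number of admissible cores of $G(n,p)$. For given class sizes put $x_a=n_a/n$, $y_a=cx_a$ and $\mathbf x=(x_1,\dots,x_k)$.

A vertex outside the frame has colour $a$ in its list with probability $e^{-y_a}$, independently over $a$. Let $P_a$ be the probability that its list is $\{a\}$, and $Q$ the probability that its list has at least two colours. Define
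$$
\Phi(\mathbf x)=\sum_{a=1}^kx_a\ln\frac{P_a}{x_a}+x_0\ln\frac Q{x_0}+\frac c2\sum_{a=1}^kx_a^2 .
$$
The contribution of these class sizes to $T(c)$ is
$$
\binom n{n_0,\dots,n_k}\,Q^{n_0}\prod_{a=1}^kq^{\binom{n_a}2}\prod_{1\le a<b\le k}\mathrm P\bigl((K_{n_a,n_b})_p\text{ is connected}\bigr). \tag{2.1}
$$
By Theorem 1.1(a), this is $\lesssim e^{n\Phi(\mathbf x)}$.

**Lemma 2.1.** *On the region $\{|kx_a-1|\le0.03\text{ for all }a\in[k],\ x_0\ge0\}$, the function $\Phi$ has its unique maximum at $(x,\dots,x)$. The maximum value is $\varphi=\ln W+kxy/2$, and*
$$
\varphi\ge\varphi_0-2u,\qquad \varphi_0:=\ln k-\bar y/2. \tag{2.2}
$$

**Proof of Lemma 2.1.** At $x_a\equiv1/k$ we have $\Phi=\varphi_0+(k-1)\ln(1-e^{-\bar y})\ge\varphi_0-2u$.

We first exclude the boundary. Put $\delta_a=1-kx_a$ and $\omega=k^{-1}\sum_a\delta_a^2$, so that $x_0=k^{-1}\sum_a\delta_a$. Use $P_a\le e^{-y_a}$ and $-\sum_{a\ge1}x_a\ln x_a\le(1-x_0)\ln k+x_0$ to get
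$$
\Phi\le\varphi_0-\frac{\bar y\omega}2+x_0\ln\frac{e^{1+\bar y}Q}{kx_0}\le\varphi_0-\frac{\bar y\omega}2+\frac{e^{\bar y}Q}k .
$$
Since $Q\le\frac12(\sum_ae^{-y_a})^2$, separating the cases $\bar y|\delta_a|\le1$ and $\bar y|\delta_a|>1$ gives
$$
\frac{e^{\bar y}Q}k\le\frac u{2k}\sum_ae^{2\bar y\delta_a}\le\frac u2\bigl(e^2+\bar y^2e^{0.06\bar y}\omega\bigr).
$$
Thus $\Phi\le\varphi_0+4u-\bar y\omega/3$. If some $|\delta_a|=0.03$, then $\omega\ge0.0009/k$, and so $\Phi<\varphi_0-2u$. On the rest of the face $x_0=0$ the inward derivative is $+\infty$. Hence every maximum is an interior critical point.

Put $\eta_a=x_0P_a/(x_aQ)$ and
$$
\pi_a=-\frac{\partial\ln Q}{\partial y_a}=\frac{\sum_{b\ne a}P_b}{(e^{y_a}-1)Q}.
$$
The number $Q\pi_a$ is the probability of a two-element list containing $a$, so $\sum_a\pi_a\le2$. The equation $\partial\Phi/\partial x_a=0$ reads
$$
\ln\eta_a=cx_0\pi_a-\sum_{b\ne a}\frac{y_b}{e^{y_a}-1}=\sum_{b\ne a}\frac{y_b(\eta_b-1)}{e^{y_a}-1}. \tag{2.3}
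$$
By the first form, $\ln\eta_a\le2\bar yx_0\le0.06\bar y$ for some $a$. The product $\eta_bx_b(e^{y_b}-1)$ does not depend on $b$, so $\eta_b\le2e^{0.12\bar y}$ for all $b$.

By the second form, $|\ln\eta_a|\le e^{-0.4\bar y}\max_b|\eta_b-1|$ for every $a$. This first gives $|\ln\eta_a|\le1/2$. It then gives $\max_a|\ln\eta_a|\le2e^{-0.4\bar y}\max_a|\ln\eta_a|$, so all $\eta_a=1$.

Consequently $x_a(e^{cx_a}-1)$ does not depend on $a$, and the $x_a$ have a common value $\xi$. It satisfies $\xi=x(c\xi)$. By (1.1) and (1.2), the map $\xi\mapsto x(c\xi)$ has derivative smaller than $1/2$ in absolute value on $|k\xi-1|\le0.03$. So $\xi=x$. ∎

Let $A$ be the adjacency matrix of the complete graph on $[k]$. Then
$$
\det(I-\beta A)=(1-(k-1)\beta)(1+\beta)^{k-1}.
$$
Let $\mathcal T$ be the number of pairs $(G,K)$ in which $G$ has $m$ edges and $K$ is an admissible core of $G$.

**Theorem 2.2.** *We have $\mathcal T\sim C_1\binom Nme^{n\psi}$, where*
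$$
C_1=\frac{(1-\beta^2)^{\binom k2}\exp\bigl(ky(1-x)/2-kxyd/4\bigr)}{\bigl(\Delta\,(1+\beta+y)^{k-1}\det(I-\beta A)\bigr)^{1/2}}.
$$

**Proof of Theorem 2.2.** We first evaluate $T(c)$. Put $\widehat W=Q+\sum_aP_a$, $f_a=P_a/\widehat W$ and $f_0=Q/\widehat W$. Then
$$
\Phi=\Bigl(\ln\widehat W+\frac c2|\mathbf x|^2\Bigr)-\sum_{a=0}^kx_a\ln\frac{x_a}{f_a},
$$
and the bracket has gradient $c(\mathbf x-\mathbf f)$.

At the maximum, $\mathbf f=\mathbf x$, and the Jacobian of $\mathbf f$ is $M=\beta A-c\Sigma$, where $\Sigma=xI-x^2\mathbf 1\mathbf 1^{\mathsf T}$. So the Hessian of $-\Phi$ there is
$$
(I-M)\Sigma^{-1}(I-M)-c(I-M)=(I-M)\Sigma^{-1}(I-\beta A).
$$
The three factors commute and are positive definite. The eigenvalues of $I-M$ are $1-J$ and, $k-1$ times, $1+\beta+y$. Also $\det\Sigma=x^k(1-kx)$.

Apply Stirling's formula and Theorem 1.1(b) to (2.1), and sum by Laplace's method:
$$
T(c)\sim\frac{(1-\beta^2)^{\binom k2}e^{ky/2}}{\bigl(\det(I-M)\det(I-\beta A)\bigr)^{1/2}}\;e^{n\varphi}. \tag{2.4}
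$$
The factor $e^{ky/2}$ comes from the linear term of $\binom{n_a}2$. The estimate is uniform for $c$ near its given value.

Next we fix the number of edges. Let $\nu$ be the probability measure on pairs $(G,K)$, with $K$ an admissible core, that is proportional to $(p/q)^{e(G)}$. Its normalising constant is $T(c)e^{c(n-1)/2}$. Multiplying $p/q$ by $e^{s/\sqrt n}$ replaces $c$ by $ce^{s/\sqrt n}+o(1/n)$.

The expression $\varphi=\ln W+ky^2/(2c)$ is stationary in $y$. Hence, by (1.1),
$$
c\,\partial_c\Bigl(\varphi+\frac c2\Bigr)=\frac d2,\qquad (c\,\partial_c)^2\Bigl(\varphi+\frac c2\Bigr)=\varsigma^2:=\frac{d\,\Delta}{2(1-J)}.
$$
So (2.4) gives convergence of moment generating functions. Under $\nu$, the variable $(e(G)-m)/\sqrt n$ is asymptotically normal with mean $0$ and variance $\varsigma^2$.

For $L\subseteq[k]$ with $|L|\ge2$, put $x_L=e^{-|L|y}(1-e^{-y})^{k-|L|}/W$. Call a pair *typical* if, with errors at most $n^{2/3}$,

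- each class $V_1,\dots,V_k$ has $xn$ vertices;
- each list $L$ occurs $x_Ln$ times;
- $G[V_0]$ has $c(1-kx)^2n/2$ edges.

Given $K$, the lists are independent and $G[V_0]$ is a binomial random graph. By the Laplace estimate and Chernoff's bound, the atypical pairs have $\nu$-probability smaller than any power of $1/n$.

Let $\mathcal F$ be generated by $K$, the lists, and all edges except those between $V_0$ and $K$. Given $\mathcal F$, the numbers of edges from $v\in V_0$ to $V_b$, for $b\notin L(v)$, are independent binomials conditioned to be positive.

Since $k\ge3$, a typical pair has $\gtrsim n$ of these variables. Each takes the values $1$ and $2$ with probabilities $\gtrsim1$. So the conditional characteristic function of $e(G)$ has modulus at most $e^{-\gamma ns^2}$ for $|s|\le\pi$, with a constant $\gamma>0$. Fourier inversion gives, for typical pairs and all $j$,
$$
\begin{gathered}
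\nu(e(G)=j\mid\mathcal F)\lesssim n^{-1/2},\\
|\nu(e(G)=j+1\mid\mathcal F)-\nu(e(G)=j\mid\mathcal F)|\lesssim n^{-1}.
\end{gathered} \tag{2.5}
$$
Average over $m\le j\le m+\delta\sqrt n$, use the normal limit, and let $\delta\to0$. We obtain $\nu(e(G)=m)\sim(2\pi n\varsigma^2)^{-1/2}$, that is,
$$
\mathcal T\,p^mq^{N-m}\sim T(c)\,(2\pi n\varsigma^2)^{-1/2}. \tag{2.6}
$$
Finally, $c-d=kxy$, and Stirling's formula gives
$$
\binom Nmp^mq^{N-m}\sim\frac{(1-kx^2)^{-m}}{\sqrt{2\pi m}}\exp\Bigl(-\frac{kxyn}2+\frac{kxy}2+\frac{kxyd}4\Bigr).
$$
Dividing (2.6) by this proves the theorem. ∎

**Note 2.1.** Let $\nu_m$ be the uniform measure on the $\mathcal T$ pairs. By (2.5) and (2.6), $\nu_m(E)\lesssim\nu(E)+o(1)$ for every $E\in\mathcal F$. Under $\nu_m$ too, the atypical pairs have probability smaller than any power of $1/n$.

## 3. Counting the tight cores that extend to a colouring

We first show that a core is usually within a bounded number of vertices of a tight one.

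**Lemma 3.1.** *Let $1\le R\le\ln n$. Except with $\nu_m$-probability $\lesssim2^{-R}+o(1)$, the core $K$ contains a tight admissible core $K_0$ with $|K\setminus K_0|\le R$.*

**Proof of Lemma 3.1.** Work under $\nu$, given a frame $K$ with typical class sizes. The graphs $G[V_a\cup V_b]$ are independent random bipartite graphs conditioned to be connected.

Fix $S$ with $w(S)\le0.3$, and put $s_a=|S\cap V_a|$ and $s=|S|$. Fix a witness $b(v)$ for each $v\in S$. Looseness with these witnesses means that all pairs between $v$ and $V_{b(v)}\setminus S$ are non-edges. These pairs are distinct for distinct $v$.

In each bipartite graph, delete those pairs and apply Theorem 1.1(a) to what remains, with the root outside $S$. Then divide by the probability in Theorem 1.1(b). The conditional probability of our event is
$$
\lesssim\prod_{v\in S}\frac{p\,s_{b(v)}\,q^{\,n_{b(v)}-s_{b(v)}}}{1-q^{\,n_{b(v)}}}\le\prod_{v\in S}2p\,s_{b(v)}e^{-0.68y}.
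$$
Sum over the witnesses and over $S$. The expected number of loose sets of size $s$ and width at most $0.3$ is
$$
\lesssim\binom ns\bigl(2ps\,e^{-0.68y}\bigr)^s\le2^{-s}.
$$

By Harris's inequality, (1.4) remains valid under the conditioning on connectivity. So, by Note 2.1, we may assume that $K$ is expanding and that every loose set of width at most $0.3$ has at most $R$ vertices.

These loose sets are then closed under unions; let $S$ be the largest. By Lemma 1.3, $K_0=K\setminus S$ is a core. If $S_0$ is loose in $K_0$ and $w(S_0)\le0.2$, then $S\cup S_0$ is loose in $K$ and has width at most $0.3$. Hence $S_0=\emptyset$, and $K_0$ is tight. ∎

Call a pair $(G,K)$, and also its core, *good* if it is typical, tight and extendable.

**Theorem 3.2.**
$$
\nu_m(\text{good})=\frac{\det(I-\beta A)}{(1-\beta^2)^{\binom k2}}\Bigl(e^{2\beta}\,\frac{1-\beta}{1+\beta}\Bigr)^{k(k-1)/8}+o(1).
$$

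**Proof of Theorem 3.2.** Take a typical pair under $\nu_m$. Condition on everything except the positions of the edges inside $V_0$. This decides whether $K$ is tight, and leaves $G[V_0]$ uniform with a given number of edges.

Let $\Gamma$ be the spanning subgraph of $G[V_0]$ formed by the edges whose ends have intersecting lists. The estimates in Steps 1–3 are uniform over the conditioning.

*Step 1: the cycles of $\Gamma$.* For each colour $a$ we have $c\sum_{L\ni a}|L|x_L=O(yu)<1/4$. To count paths in $\Gamma$, assign to each edge a colour common to its two lists. The expected number of paths with $\ell$ edges is then $\lesssim n2^{-\ell}$.

A component with two cycles contains a path with an extra edge from each end back to the path. So whp there is no such component. A vertex in a component with a cycle starts a path with one extra edge from its other end back to the path. So the expected number of these vertices is $\lesssim1$.

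Call a cycle $v_1\dots v_\ell$ of $\Gamma$ a *rotor* if $L(v_i)=\{a_{i-1},a_i\}$ for a cyclic sequence $a_1,\dots,a_\ell$ that uses at least three colours. Some two consecutive lists then differ, so the listing of the vertices determines the sequence. Call a cycle *blocked* if it is odd and all its lists equal the same two-element set.

Let $X$ and $X'$ count the rotors and the blocked cycles. Since $cx_L=\beta$ for $|L|=2$, the method of moments shows that they are asymptotically independent Poisson variables. Their means are
$$
\mu=\sum_{\ell\ge2}\frac{\beta^\ell}{2\ell}\bigl(\operatorname{tr}A^\ell-k(k-1)\mathbf 1_{\{\ell\text{ even}\}}\bigr),\qquad \mu'=\binom k2\sum_{\ell\ge3\text{ odd}}\frac{\beta^\ell}{2\ell}.
$$
Thus
$$
e^{-2\mu}=\frac{\det(I-\beta A)}{(1-\beta^2)^{\binom k2}},\qquad e^{-\mu'}=\Bigl(e^{2\beta}\,\frac{1-\beta}{1+\beta}\Bigr)^{k(k-1)/8}. \tag{3.1}
$$

*Step 2: extending to a colouring.* The colourings containing $K$ are the list colourings of $\Gamma$. A cycle whose lists have size at least two can be list coloured unless it is blocked. Trees, attached to a cycle or not, can then be coloured greedily. So $K$ is extendable with conditional probability $e^{-\mu'}+o(1)$.

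*Step 3: extending to a larger core.* Let $K'\supseteq K$ be a core, and put $U=K'\setminus K$. Each vertex of $U$ has a colour from its list.

For $v\in U$ of colour $a$ and each $b\in L(v)\setminus\{a\}$, choose the first edge of a shortest path from $v$ to $K$ in $G[V_a'\cup V_b']$. Orient it away from $v$. Its other end lies in $U$ and has colour $b$, so the edge belongs to $\Gamma$. No edge is chosen twice, since the distance to $K$ decreases along it. Therefore every component of $\Gamma[U]$ has at least as many edges as vertices.

Suppose now that no component of $\Gamma$ has two cycles. Then equality holds in this count. So all lists in $U$ have size two, and all edges of $\Gamma[U]$ are chosen. Each component of $\Gamma[U]$ is a directed cycle with trees pointing towards it.

The cycle cannot use only two colours, for then one distance would decrease all the way around it. So it is a rotor, coloured either by $v_i\mapsto a_i$ or by $v_i\mapsto a_{i-1}$.

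The colouring of the rotor determines the rest of $K'$ in that component of $\Gamma$. Moving away from the rotor, a vertex $v$ lies in $U$ exactly when its predecessor lies in $U$, with colour $b$ say, and $L(v)=\{a,b\}$ for some $a$. In that case $v$ gets colour $a$. The necessity was just shown, and the sufficiency is (C3).

Conversely, colour any set of rotors in this way and apply the rule just described. Condition (C1) is clear. Condition (C3) holds because a vertex left outside has at most one $\Gamma$-neighbour in $U$.

For (C2), let $v\in U$ have colour $a$. If $b\notin L(v)$, then $v$ has a neighbour in $V_b$. If $L(v)=\{a,b\}$, follow the directed edges to the first vertex whose list is not $\{a,b\}$. It exists because the rotor uses three colours. That vertex has one of the colours $a,b$, and a neighbour in $K$ of the other.

Hence, whp, exactly $3^X$ cores contain $K$.

Let $Y_R$ count the admissible cores $K'\supseteq K$ with $|K'\setminus K|\le R$. For fixed $R$ its second moment is bounded, because the union of two possible sets $U$ again spans at least as many edges as vertices. Whp $Y_R\le3^X$, with equality if the components containing cycles have at most $R$ vertices in total. By Step 1,
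$$
\lim_{R\to\infty}\limsup_{n\to\infty}\bigl|\mathrm E\,Y_R-e^{2\mu}\bigr|=0. \tag{3.2}
$$

*Step 4: double counting.* Count the triples $(G,K_0,K)$ in which $G$ has $m$ edges, $K_0\subseteq K$ are admissible cores, $K_0$ is tight, and $|K\setminus K_0|\le R$.

By Lemma 1.2, each pair $(G,K)$ has at most one such $K_0$. So Lemma 3.1 gives
$$
\bigl|\mathrm E_{\nu_m}[\mathbf 1_{\{\text{tight}\}}Y_R]-1\bigr|\lesssim2^{-R}+o(1).
$$
Atypical pairs contribute $o(1)$ to the expectation, as $Y_R\le(kn+1)^R$. Now (3.2) gives $\nu_m(\text{tight})=e^{-2\mu}+o(1)$. Step 2 and (3.1) finish the proof. ∎

## 4. Bounding the number of graphs with a coreless colouring

**Theorem 4.1.** *Only $o(\mathcal T)$ graphs with $m$ edges have a $k$-colouring that contains no admissible core.*

**Proof of Theorem 4.1.** By (2.2), (2.4) and (2.6),
$$
\mathcal Tp^mq^{N-m}\gtrsim n^{-1/2}e^{n(\varphi_0-4/k)}.
$$
It therefore suffices to show that the expected number of such colourings of $G(n,p)$ is $\lesssim e^{n(\varphi_0-5/k)}$.

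Let $(V_1,\dots,V_k)$ be a partition of $[n]$, and put $y_a=c|V_a|/n$. It is a colouring with probability
$$
\lesssim\exp\Bigl(-\frac{n\bar y}2-\frac n{2k\bar y}\sum_a(y_a-\bar y)^2\Bigr).
$$
There are $k^n$ partitions, so we may assume $\sum_a(y_a-\bar y)^2\le10\bar y$. We must show that, given that such a partition is a colouring, it has no admissible core with probability $\lesssim e^{-5n/k}$.

All class sizes are now within $1\%$ of $n/k$. At most $10\bar y$ of the $y_a$ are smaller than $\bar y-1$. So
$$
u_1:=\sum_ae^{-y_a}\le eu+10\bar y\,e^{-\bar y+\sqrt{10\bar y}}\le\min\{7/k,\ e^{-0.49y}\}.
$$

By (1.4), we may assume that the partition is expanding. Apply Lemma 1.3 repeatedly, starting from $S=\emptyset$. Either we reach a core while $w(S)\le0.01$, and that core is admissible, or we reach a loose set with $0.01<w(S)\le0.011$.

Fix a set $S$ of this width, with $s=|S|$ and $s_b=|S\cap V_b|$. The edges from different vertices of $S$ to the complement of $S$ are independent. So $S$ is loose with probability at most
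$$
\Bigl(\sum_be^{-y_b+cs_b/n}\Bigr)^s\le\Bigl(u_1+e^{-0.4y}\,\frac sn\Bigr)^s.
$$
Here we used $e^{cs_b/n}\le1+(cs_b/n)e^{0.011\bar y}$ and (1.2).

Put $z=e^{y/10}$ and $\lambda=1+2z/k$. Give weight $z$ to the vertices of one class and weight $1$ to the others. This shows that the number of $s$-sets of width above $0.01$ is at most $k\,z^{-0.01n/k}(\lambda n)^s/s!$.

Since $\lambda u_1\le8/k$ and $2e\lambda e^{-0.4y}\le1/2$, the probability in question is at most
$$
k\,z^{-0.01n/k}\sum_s\frac{(2\lambda u_1n)^s+(2\lambda e^{-0.4y}s)^s}{s!}\lesssim\exp\Bigl(\Bigl(16-\frac y{1000}\Bigr)\frac nk\Bigr).
$$
This is at most $e^{-5n/k}$ for large $y$. ∎

## 5. Bounding the number of graphs with two different good cores

This is the only section in which the constant $-1$ of Theorem A matters.

A colouring $\sigma:[n]\to[k]$ is *greedy* if every vertex $v$ has neighbours of all colours below $\sigma(v)$. For a good pair $(G,K)$, let $\sigma_K$ be a colouring containing $K$ that minimises $\sum_v\sigma(v)$. It is greedy, by (C2) on $K$ and by minimality on $V_0$.

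Since $\sum_{L\ni a}x_L=O(u/k)$, all classes of $\sigma_K$ have size $(1+O(u))n/k$. We fix the absolute constant here and call such maps *balanced*.

For balanced $\sigma,\tau$, let $\rho_{ab}$ be the fraction of vertices with $\sigma=a$ and $\tau=b$. Write $\rho_a$ and $\rho_b'$ for the row and column sums. Let $r_a=(\rho_{ab}/\rho_a)_{b}$, with Euclidean norm $|r_a|$. Call row $a$ *pure* if some entry of $r_a$ is at least $0.9$. By balance, these entries lie in distinct columns.

**Lemma 5.1.** *Let $|d-(2k-1)\ln k|\le10$, with $k$ large. Let $\sigma,\tau$ be balanced, with $\sum_a|r_a|^2\le2k^{2/3}$. Given that both are colourings of $G(n,m)$, both are greedy with probability $\lesssim\exp\bigl(-(1-o_k(1))n/k\bigr)$.*

**Proof of Lemma 5.1.** The conditioned graph is a uniform $m$-subset of the $N'=(1-O(1/k))N$ pairs that are bichromatic under both maps. Instead, put an independent Poisson number of edges, with mean $p'=m/N'$, on each of these pairs. The result is simple and has $m$ edges with probability $\gtrsim n^{-1/2}$. So it suffices to treat this model.

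The *type* of $v$ is $(\sigma(v),\tau(v))$. Let $n_i$ be the size of type $i$, and put $\delta=k^{-1/4}$. Given the numbers of edges between types, all edge ends are independent and uniform within their types.

Between types $i$ and $j$, call the edges after the first $M_{ij}=\lfloor(1+\delta)p'n_in_j\rfloor$ *surplus*. A Poisson variable $Z$ satisfies $\mathrm E(1+\delta)^{Z-(1+\delta)\mathrm EZ}\le1$. So there are more than $nk^{-1/2}$ surplus edges with probability $\lesssim\exp(-nk^{-3/4}/2)$, which is negligible.

Otherwise, exempt the ends of surplus edges and the vertices of types smaller than $\sqrt n$. At most $3nk^{-1/2}$ vertices are exempt.

Regard the ends in type $i$ of the remaining edges to type $j$ as balls labelled $j$, thrown into $n_i$ bins. Add balls until there are exactly $M_{ij}$ of them, for every ordered pair $(i,j)$. Call $v$ *satisfied* if it gets a ball labelled from each row $b<\sigma(v)$ and from each column $b'<\tau(v)$.

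If both colourings are greedy, every non-exempt vertex is satisfied. Occupancy numbers are negatively associated [9]. In particular, for increasing events on disjoint sets of bins, the probability of the intersection is at most the product of the probabilities. So it remains to show that
$$
\sum_{v\text{ non-exempt}}\mathrm P(v\text{ is not satisfied})\ge(1-o_k(1))\,n/k. \tag{5.1}
$$

A non-exempt vertex gets no ball from types of total size $\omega n$ with probability $k^{-(2+O(\delta))k\omega}+o(1)$. So it misses a given row or column with probability $(1+o_k(1))k^{-2}$. It misses two given rows, or two given columns, with probability $O(k^{-4})$. It misses row $b$ and column $b'$ with probability $O(k^{-4+2r_{bb'}})$.

At most $32k^{2/3}$ entries $r_{bb'}$ exceed $1/4$. Hence all these pair probabilities sum to $O(k^{-4/3})$. By Bonferroni's inequality,
$$
\mathrm P(v\text{ is not satisfied})\ge(1-o_k(1))\,\frac{\sigma(v)+\tau(v)-2}{k^2}-O(k^{-4/3}).
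$$
By balance, $\sigma(v)+\tau(v)-2$ sums to $(1+o_k(1))kn$ over the non-exempt vertices. This gives (5.1). ∎

**Theorem 5.2.** *There are only $o(\mathcal T)$ good pairs $(G,K)$ such that $G$ has a good core $K'$ which is not a relabelling of $K$.*

**Proof of Theorem 5.2.** Let $K,K'$ be good cores of $G$, and suppose all rows of the overlap of $\sigma_K$ and $\sigma_{K'}$ are pure. After relabelling $K'$, we have $w(K\setminus K')\le0.1+O(u)$. Lemma 1.2 gives $K\subseteq K'$, and then $K'\subseteq K$. The same argument shows that, for fixed $G$, the map $K\mapsto\sigma_K$ is injective.

So it suffices to consider pairs of balanced greedy colourings of $G(n,m)$ whose overlap has an impure row. We show that their expected number is $o(e^{n\psi})$.

There are polynomially many overlaps. Let $H$ denote entropy. The expected number of pairs of colourings with overlap $\rho$ is $\lesssim e^{nF}$, where
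$$
F=H(\rho)+\frac d2\ln\Bigl(1-\sum_a\rho_a^2-\sum_b\rho_b'^2+\sum_{a,b}\rho_{ab}^2\Bigr).
$$
The argument of the logarithm is at most $1-1/k$. So $F-\psi_0$ is non-increasing in $d$ for fixed $\rho$.

Use $H(\rho)\le\ln k+\sum_a\rho_aH(r_a)$, $\sum_b\rho_b'^2\ge1/k$ and concavity of the logarithm to get
$$
F-\psi_0\le\sum_a\rho_a\Bigl[H(r_a)-\frac{dk\rho_a}{2(k-1)}\bigl(1-|r_a|^2\bigr)\Bigr]. \tag{5.2}
$$
An impure row has $1-|r_a|^2\ge0.1$, so $F-\psi_0\le\ln k-d/(25k^2)$. In view of (1.3), this settles all $k$ below any given $k_0$, once $d_0$ is large enough.

From now on let $k\ge k_0(\varepsilon)$. We use balance only in the form $k\rho_a,\,k\rho'_b=1+O(1/k)$. Write $d=(2k-1)\ln k+t$, and suppose first that $-1+\varepsilon\le t\le10$. We claim that one of the following holds:

- **(a)** $kF\le k\psi_0-2$;
- **(b)** $kF\le2k\psi_0+o_k(1)$ and $\sum_a|r_a|^2\le2k^{2/3}$.

The claim implies the theorem. In case (a), $F\le\psi-1/k$ by (1.3). In case (b), Lemma 5.1 and (2) bound $k$ times the exponent for greedy pairs by
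$$
2k\psi_0-1+o_k(1)=-(t+1)+o_k(1)\le k\psi-\varepsilon/4 .
$$
At $t=10$, alternative (b) implies (a). By monotonicity in $d$, (a) then holds for all $t>10$ as well.

*Estimates for one row.* Let $\kappa=\ln k+O(k^{-1}\ln k)$. For a probability vector $r$ put
$$
g(r)=H(r)-\kappa(1-|r|^2),\qquad D(r)=\ln k-H(r)=\sum_b\phi(r_b),
$$
where $\phi(v)=v\ln(kv)-v+1/k$.

Since $\phi''$ is decreasing, so is $\phi(v)/(v-1/k)^2$. At $v=0.9$ this ratio is $(10/9+o_k(1))\ln k$. Hence an impure $r$ satisfies
$$
\kappa\bigl(|r|^2-1/k\bigr)\le0.95\,D(r),\qquad g(r)\le-D(r)/20+O(k^{-1}\ln k). \tag{5.3}
$$

Let there be $s$ pure rows, and put $j=k-s\ge1$. Let $\mathcal C$ be the set of the $j$ columns without an entry of size at least $0.9$, and put $\lambda=\ln(k/j)$.

A pure row $r$ has an entry $1-\alpha$ outside $\mathcal C$, with $\alpha\le0.1$. Then $1-|r|^2\ge2\alpha(1-\alpha)$. Jensen's inequality, applied to the other entries, gives
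$$
H(r)+\lambda r(\mathcal C)\le\alpha\ln(e/\alpha)+\alpha\ln(k+je^\lambda).
$$
Therefore
$$
g(r)+\lambda r(\mathcal C)\le\alpha\Bigl(\ln\frac{2e}{k\alpha}+2\alpha\ln k+o_k(1)\Bigr)\le O(1/k). \tag{5.4}
$$
Indeed, the middle expression is at most $\alpha\ln(50/(k\alpha))$ for $\alpha\le1/\ln k$, and is negative for larger $\alpha$.

*Case $s\ge k^{2/3}$.* By Jensen's inequality, $D(r)\ge\lambda r(\mathcal C)-\ln(2-j/k)$. So, by (5.3), an impure row has
$$
g(r)+\frac{\lambda r(\mathcal C)}{20}\le\frac{\ln(2-j/k)}{20}+O(k^{-1}\ln k).
$$
For a pure row the left side is at most $O(1/k)$, by (5.4).

Multiply by $k\rho_a$ and sum over the rows. Since $\sum_ak\rho_a\,r_a(\mathcal C)=j(1+O(1/k))$, inequality (5.2) yields
$$
k(F-\psi_0)\le\frac j{20}\ln\Bigl(1-\frac{s^2}{k^2}\Bigr)+O\Bigl(1+\frac{j\ln k}k\Bigr).
$$
Now $-\ln(1-s^2/k^2)\ge\max\{k^{-2/3},\ \ln(k/(2j))\}$. So the right side tends to $-\infty$ as $k\to\infty$, uniformly in $j$. Thus (a) holds.

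*Case $s<k^{2/3}$.* The argument of the logarithm in $F$ is at most
$$
(1-1/k)^2+\sum_a\rho_a^2\bigl(|r_a|^2-1/k\bigr)+O(k^{-4}).
$$
Hence, with $\kappa_a=dk^2\rho_a/(2(k-1)^2)=\ln k+O(k^{-1}\ln k)$,
$$
k(F-2\psi_0)\le\sum_ak\rho_a\Bigl[\kappa_a\bigl(|r_a|^2-1/k\bigr)-D(r_a)\Bigr]+o_k(1).
$$
By (5.4), each pure row contributes at most $O(k^{-1}\ln k)$. By (5.3), we conclude that
$$
k(F-2\psi_0)\le o_k(1)-\frac1{21}\sum_{a\text{ impure}}D(r_a).
$$
If the last sum exceeds $63$, then (a) holds, because $k\psi_0\le1/2+o_k(1)$. Otherwise (5.3) gives $\sum_a|r_a|^2\le s+O(1)$, and (b) holds. ∎

**Proof of Theorems A and B.** By Theorems 2.2 and 3.2, the number of good pairs is asymptotic to
$$
k!\,C\binom Nme^{n\psi},
$$
which is of order $\mathcal T$. Relabelling preserves goodness. So, by Theorem 5.2, the number of graphs with a good core is asymptotic to $C\binom Nme^{n\psi}$, and almost all of them have exactly $k!$ good cores. All these graphs are $k$-colourable.

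For the converse, discard three families of graphs:

- those counted in Theorem 4.1;
- those with an atypical admissible core;
- those with an admissible core for which the conclusion of Lemma 3.1 fails, with $R=\lfloor\ln n\rfloor$.

Each family has size $o(\mathcal T)$. In any remaining graph, every colouring contains an admissible core, and hence a tight admissible core. That core is typical and extendable, so it is good. This proves (1).

It also shows that almost every colourable graph has one good core up to relabelling, and that each of its colourings contains a relabelling of that core. The graph, with a uniformly chosen labelling of its core, is within $o(1)$ in total variation of $\nu_m(\,\cdot\mid\text{good})$.

The conditioning event has probability bounded away from $0$. So Step 1 of Theorem 3.2 shows that whp all but $o(n)$ vertices of $V_0$ lie in tree components of $\Gamma$. Such a vertex can take any colour in its list. This proves Theorem B. ∎
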